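\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem (Main result)}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fq}{\mathfrak{q}}
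\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\bm{k}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\Cum}{Cum}

\title{The three-body Lenard--Balescu operator for one-dimensional\\ mean-field particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the collision operator that governs, at order $N^{-2}$, the velocity distribution of $N$ Newtonian particles on the circle with a smooth mean-field interaction. Collective effects are kept in full. The operator was previously known only formally, and only with these effects neglected. We derive it from Newton's equations at times $N^r$, $0<r<1/8$, for well-prepared data near a Penrose-stable homogeneous state, with no smallness assumption. It satisfies an $H$-theorem and vanishes only at Maxwellians.
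\begin{center}\textbf{R\'esum\'e}\end{center}
Nous d\'eterminons, effets collectifs compris, l'op\'erateur de collision d'ordre $N^{-2}$ pour $N$ particules newtoniennes en interaction de champ moyen sur le cercle. Nous l'obtenons \`a partir des \'equations de Newton aux temps $N^r$, $0<r<1/8$, pour des donn\'ees bien pr\'epar\'ees.
\end{abstract}

\section{Introduction}
Let $\bT:=\bR/2\pi\bZ$ and let $U(x)=\sum_{k\in\bZ}U_ke^{\ii kx}$ be a smooth, real and even potential, normalised by $U_0=0$. We study Newton's equations
\begin{equation}\label{newton}
\dot x_i=v_i,\qquad \dot v_i=-\frac1N\sum_{j=1}^NU'(x_i-x_j),\qquad (x_i,v_i)\in\bT\times\bR,\quad 1\le i\le N,
\end{equation}
with random, spatially homogeneous initial data. Write $F_N(t)$ for the velocity distribution of a typical particle, and $F:=F_N(0)$. Since $F$ is a steady state of the Vlasov equation, $F_N$ moves only because $N$ is finite. In dimension two or more, the predicted speed is of order $N^{-1}$ and is given by the Lenard--Balescu operator \cite{Bal,Len}. In dimension one, that operator is identically zero.

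Eldridge and Feix \cite{EF} noticed this and conjectured that a non-zero collision term exists at order $N^{-2}$. The scaling is supported by simulations \cite{Daw,RSAF}. Such a term was computed formally in \cite{FBC} for the Hamiltonian mean-field (HMF) model and in \cite{FCP} for a general potential. Both computations discard collective effects, that is, the polarisation of the medium by each particle, and so they apply only in the high temperature limit. Including these effects is posed as an open problem in \cite[Section VII]{FCP}. It is posed again in \cite[Section V]{FR}, which asks for the $1/N^2$ Balescu--Lenard equation first for the HMF model, then for homogeneous systems with an arbitrary potential, and finally for inhomogeneous systems. We treat the first two cases.

For $k\in\bZ$, the dielectric function is
\[
\eps_k(\omega):=1-U_k\int_\bR\frac{F'(v)}{v-\omega}\,dv\quad(\omega\notin\bR),\qquad\qquad \eps_k(u):=\eps_k(u+\ii0)\quad(u\in\bR).
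\]
For $\bk=(k_1,k_2,k_3)\in\bZ^3$, $\bu=(u_1,u_2,u_3)\in\bR^3$ and a smooth function $a$, we set
\[
\Gamma_{\bk}:=k_1U_{k_2}U_{k_3}+k_2U_{k_3}U_{k_1}+k_3U_{k_1}U_{k_2},\qquad
a[\bu]:=\sum_{i=1}^3\frac{a(u_i)}{\prod_{j\ne i}(u_i-u_j)}.
\]
The divided difference $a[\bu]$ extends smoothly to $\bR^3$. We define the collision operator $Q$ in weak form by
\begin{equation}\label{Q}
\la\phi,Q(F)\ra:=-\frac\pi6\sum_{\substack{k_1+k_2+k_3=0\\ k_1k_2k_3\ne0}}\Gamma_{\bk}^2\int_{\bR^3}\delta(\bk\cdot\bu)\;\phi'[\bu]\;(\log F)'[\bu]\;\prod_{i=1}^3\frac{F(u_i)}{|\eps_{k_i}(u_i)|^2}\;d\bu .
\end{equation}

The following statement is the qualitative part of Theorem \ref{main}. Its assumptions are stated in Section \ref{sec assumptions}. They require that $F$ is smooth and linearly stable, that the initial correlations have their natural size, and that certain Fourier modes of the initial pair correlation are stationary. Such initial data exist for every $U$ and every admissible $F$. For the HMF model, independent particles qualify (Theorem \ref{examples}).

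\begin{theorem*}
Assume \textup{(Reg)}, \textup{(Pen)}, \textup{(Init)} and \textup{(Prep)}. Let $0<r<1/8$ and let $\phi'$ be a Schwartz function. Then
\[
\lim_{N\to\infty}N^2\,\frac{d}{dt}\la\phi,F_N(t)\ra\Big|_{t=N^r}=\la\phi,Q(F)\ra .
\]
Moreover, if $U\ne0$, then $Q(F)=0$ if and only if $F$ is a Maxwellian.
\end{theorem*}

\subsection{Links of the main result with the kinetic theory of long-range systems}
On the plane $\bk\cdot\bu=0$, we have $a[\bu]=-k_3(k_1k_2)^{-1}(u_1-u_2)^{-2}\sum_ik_ia(u_i)$. A formal desymmetrisation of \eqref{Q} therefore gives
\[
Q(F)(v_1)=\frac\pi2\,\partial_{v_1}\sum_{\bk}\frac{k_3^2\,\Gamma_{\bk}^2}{k_1k_2^2}\;\mathrm{p.v.}\!\iint\frac{\delta(\bk\cdot\bv)}{(v_1-v_2)^4}\,
\frac{(\bk\cdot\nabla)\big(F(v_1)F(v_2)F(v_3)\big)}{|\eps_{k_1}(v_1)\,\eps_{k_2}(v_2)\,\eps_{k_3}(v_3)|^2}\,dv_2\,dv_3 .
\]
When every $\eps_k$ is replaced by $1$, this is equation (4) of \cite{FCP}, including the constant (there $F$ is normalised to have integral $1/2\pi$ for unit mass). Thus collective effects enter only through a product of three dielectric functions, and $\Gamma_{\bk}$ remains bare. At order $N^{-1}$, collective effects amount to the substitution $U_k\to U_k/\eps_k$. Here that substitution would replace $\Gamma_{\bk}^2$ by
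\[
\big|k_1U_{k_2}U_{k_3}\eps_{k_1}(v_1)+k_2U_{k_3}U_{k_1}\eps_{k_2}(v_2)+k_3U_{k_1}U_{k_2}\eps_{k_3}(v_3)\big|^2,
\]
which is in general a different kernel once $U_{k_1}U_{k_2}U_{k_3}\ne0$.

One expects $F_N(N^2\tau)$ to follow the equation $\partial_\tau F=Q(F)$ for $\tau$ of order one. We do not prove this. Our theorem identifies the right-hand side of that equation at the onset of relaxation, while $F_N$ is still close to $F$. We also do not treat singular potentials.

\subsection{Method of proof}
We expand the correlation functions in powers of $1/N$. The coefficients solve a triangular system of linear equations. Each equation is driven by the Vlasov operator linearised at $F$, and its source is built from lower order coefficients. Penrose stability keeps the remainder polynomial in time.

The flux that we need is a functional of the pair correlation at order $N^{-2}$, which is hard to compute. We avoid computing it by solving a backward equation. In dimension one, every observable $\phi$ has a smooth two-body corrector $\fq$ that cancels its flux along the linearised flow (Lemma \ref{corrector}). After this correction, the limiting flux is a pairing of two explicit three-body kernels. The first comes from $\fq$, and the second is the source of the forward equation for the three-body correlation. In variables that diagonalise the linearised flow, only their values on the plane $\bk\cdot\bu=0$ matter. Lemmas \ref{res backward} and \ref{res forward} show that, on this plane, each kernel is an explicit multiple of $\Gamma_{\bk}$ times a divided difference.

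\subsection{Comparison with other results in the literature}
The closest rigorous results concern the order $N^{-1}$, and they too identify the operator at the onset of relaxation. Duerinckx and Saint-Raymond \cite{DSR} obtain the linearised Lenard--Balescu operator near equilibrium at times $N^r$, $r<1/18$. Duerinckx \cite{Due} obtains the nonlinear operator at times $t\ll(\log N)^{1-\delta}$, $\delta>0$. Both works assume that the potential is small and positive definite. In dimension one, the limit in \cite{Due} is zero. To our knowledge, the operator of order $N^{-2}$ had not been derived rigorously, even without collective effects.

Several of our tools are classical. The diagonalisation of the linearised Vlasov operator is due to van Kampen \cite{vK} and Case \cite{Case}, and we use it in the form of the integral transform of Morrison and Pfirsch \cite{MP}. The stationary pair correlation goes back to Lenard \cite{Len} and Rostoker \cite{Ros}. The Volterra estimates are those of linear Landau damping; see \cite{MV}. The time scale $N^{1/8}$ already appears in the stability result of Caglioti and Rousset \cite{CR}. For interacting diffusions, expansions in $1/N$ are obtained in \cite{CST}, and higher order linearised forward equations are paired with backward equations in \cite{Tse}.

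\subsection{Notations and main assumptions}
\subsubsection{Notations}
We write $z=(x,v)$, $dz=\frac{dx}{2\pi}dv$, $\la a,f\ra=\int af$ and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. The Schwartz space is $\cS$. We set $e_\xi(v):=e^{-\ii\xi v}$ and $\hat f(\xi):=\la e_\xi,f\ra$. For $f\in\cS(\bR)$, let
\[
\cC f(\omega):=\int\frac{f(v)}{v-\omega}\,dv,\qquad Hf(u):=\mathrm{p.v.}\!\int\frac{f(v)}{v-u}\,dv,\qquad\text{so that}\quad\cC f(u\pm\ii0)=Hf(u)\pm\ii\pi f(u).
\]
We put $\jump\Psi(u):=(\Psi(u+\ii0)-\Psi(u-\ii0))/2\pi\ii$ and
\[
\chi:=\cC F',\qquad\lambda:=F'/F,\qquad\Phi_k:=F/|\eps_k|^2,\qquad K:=\{k\in\bZ:U_k\ne0\}.
\]
Thus $\eps_k=1-U_k\chi$, and $\re\eps_k=1-U_kHF'$ on $\bR$.

A distribution $G$ on $(\bT\times\bR)^m$ is written as $G=\sum_{\bk}G_{\bk}(\bv)e^{\ii\bk\cdot\bm x}$, and $\hat G(\bk,\bxi)$ is the Fourier transform of the mode $G_{\bk}$. If $G$ is translation invariant, only modes with $\sum_ik_i=0$ occur, and for $m=2$ we write $G_k:=G_{(k,-k)}$. We call $G$ \emph{even} if $G_{-\bk}=G_{\bk}$ and \emph{odd} if $G_{-\bk}=-G_{\bk}$.

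The symbol $\lesssim$ hides a constant that is independent of $N$, of time and of $\bxi$, and that grows at most polynomially in the wave numbers. This growth is harmless, because all sums over wave numbers are weighted by Fourier coefficients of $U$. If $\hat G$ is continuous, we say that
\[
G\text{ is \emph{regular} if }\ |\hat G(\bk,\bxi)|\lesssim\la\bxi\ra^{-n},\qquad
G(t)\text{ is \emph{damped} if }\ |\hat G(t,\bk,\bxi)|\lesssim\la t\ra^{-n}\la\bxi\ra^{-n},
\]
in both cases for every $n\in\bN$.

Let $\mu(t):=\frac1N\sum_i\delta_{z_i(t)}$. The correlation functions $G^{(m)}(t)$ are the symmetric measures defined by the formal series
\[
\cZ(a):=\bE\prod_{i=1}^N\Big(1+\frac{a(z_i(t))}N\Big),\qquad\log\cZ(a)=\sum_{m\ge1}\frac1{m!}\la a^{\otimes m},G^{(m)}(t)\ra .
\]
In particular, $G^{(1)}=\bE\mu=F_N$. The identity $\bE e^{\la a,\mu\ra}=\cZ(N(e^{a/N}-1))$ expresses joint cumulants as
\begin{equation}\label{cum}
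\Cum\big(\la a_1,\mu\ra,\dots,\la a_m,\mu\ra\big)=\sum_{P}N^{|P|-m}\Big\la\bigotimes_{I\in P}\prod_{i\in I}a_i,\;G^{(|P|)}\Big\ra ,
\end{equation}
where $P$ runs over the partitions of $\{1,\dots,m\}$.

\subsubsection{Main assumptions}\label{sec assumptions}
\begin{description}
\item[(Reg)] $F\in\cS(\bR)$ is a positive probability density, and $\lambda$ and its derivatives grow at most polynomially.
\item[(Pen)] $\eps_k(\omega)\ne0$ for all $k\in\bZ$ and $\im\omega\ge0$.
\item[(Init)] The initial law is invariant under simultaneous translation of all positions, and $G^{(1)}(0)=F$. For every $p<\infty$, with $\hat F(k,\xi):=\mathbf 1_{k=0}\hat F(\xi)$,
\begin{equation}\label{conc}
\|\hat\mu(0,k,\xi)-\hat F(k,\xi)\|_{L^p(\mathbb P)}\le C_p\la k\ra^2N^{-1/2}.
\end{equation}
There is a regular $g^\circ$, independent of $N$ and with $g_0^\circ\in\cS(\bR^2)$, such that $N^2G^{(2)}(0)-Ng^\circ$, $N^2G^{(3)}(0)$, $N^3G^{(4)}(0)$ and $N^3G^{(5)}(0)$ are regular, uniformly in $N$.
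\end{description}
The last assumption involves the stationary pair correlation. For $k\ne0$, it is given by
\begin{equation}\label{gamma}
R_k:=\Phi_k\re\eps_k-U_kF'H\Phi_k,\qquad\gamma_k(v,v'):=U_k\,\frac{F'(v)R_k(v')-R_k(v)F'(v')}{v-v'} .
\end{equation}
\begin{description}
\item[(Prep)] $g_k^\circ=\gamma_k$ for every non-zero $k\in K+K$.
\end{description}
Assumptions (Reg) and (Pen) are in force throughout. Assumption (Prep) is used once, to exclude plasma echoes of the initial correlations. Without it, the result holds for the corrected observable; see Theorem \ref{main}(ii).

\subsection{Examples of admissible initial data}
\begin{theorem}\label{examples}
\begin{enumerate}[(i)]
\item Independent particles with law $F(v)\,dz$ satisfy \textup{(Init)}. They satisfy \textup{(Prep)} if $K\cap(K+K)=\emptyset$.
\item For every $U$, there are initial data satisfying both \textup{(Init)} and \textup{(Prep)}.
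\end{enumerate}
\end{theorem}
\begin{proof}
Let $\bar z_i=(y_i,v_i)$ be independent with law $F\,dz$, and set
\[
x_i:=y_i+\frac1N\sum_jb(\bar z_i,\bar z_j),\qquad b(\bar z,\bar z'):=\sum_{k\ne0}\frac{\ii}{k}\beta_k(v,v')e^{\ii k(y-y')},\qquad\beta_0:=0.
\]
For (i), we take $\beta_k=0$. For (ii), we construct $\beta_k$ using Lemmas \ref{volterra} and \ref{stationary}, which do not involve the initial data.

\emph{First step.} Call a family of functions tempered if each derivative is polynomially bounded, uniformly in $k$. The family $R_k/F=\re\eps_k/|\eps_k|^2-U_k\lambda H\Phi_k$ is tempered. By Taylor's formula, $\gamma_k/(F\otimes F)$ is $U_k$ times a tempered family. Let $B_k$ be the self-adjoint Hilbert--Schmidt operator on $L^2(F)$ with this kernel. Lemma \ref{stationary}(iii) gives $1+B_k\ge0$. Let $\beta_k$ be the kernel of
\[
\sqrt{1+B_k}-1=\tfrac12B_k-\tfrac12B_k\big(1+\sqrt{1+B_k}\big)^{-2}B_k .
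\]
The middle factor on the right is a contraction, so $\beta_k$ is also $U_k$ times a tempered family. It is real, symmetric and even in $k$. Hence $b$ is real, the law is translation invariant and $G^{(1)}(0)=F$.

\emph{Second step.} Since $b$ is centred in its second argument, $x_i-y_i=O(N^{-1/2})$ in every $L^p$. Expand $e^{-\ii k(x_i-y_i)}$ to first order in $\hat\mu$. The linear term is $N^{-2}$ times a double sum over $(i,j)$. After its kernel is averaged over $\bar z_i$ and this average is subtracted, the kernel is centred in both variables. The corresponding part is $O(|k|/N)$ in $L^p$, as one sees by expanding even moments. Therefore, uniformly in $\xi$,
\[
\hat\mu(0,k,\xi)=\frac1N\sum_ie^{-\ii ky_i}\Big(e_\xi(v_i)+\int\beta_k(v_i,v)e_\xi(v)F(v)\,dv\Big)+O_{L^p}\Big(\frac{\la k\ra^2}N\Big).
\]
This proves \eqref{conc}. It also shows that the cumulants of $\hat\mu$ of order $m\ge3$ are $O(N^{-(m+1)/2})$. In case (ii), for $k\neq0$, it gives
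\[
N\Cum\big(\hat\mu(0,k,\xi),\hat\mu(0,-k,\xi')\big)\to\int e_\xi\,(1+B_k)e_{\xi'}\,F=\hat F(\xi+\xi')+\hat\gamma_k(\xi,\xi').
\]
By \eqref{cum}, $N\hat G^{(2)}(0)\to\hat g^\circ$, where $g^\circ_0=-F\otimes F$ and, for $k\ne0$, $g^\circ_k=0$ in case (i) and $g_k^\circ=\gamma_k$ in case (ii). Since $\gamma_k=0$ for $k\notin K$, the claims about (Prep) follow. By \eqref{cum} again, $\hat G^{(m)}(0)=O(N^{-(m+1)/2})$ pointwise for $m=3,4,5$.

\emph{Third step.} The mode $\bk$ of the law of $(z_1,\dots,z_m)$ is $F^{\otimes m}(\bv)\,\bE[e^{-\ii\bk\cdot\bm y}e^{-\ii D}\mid\bv]$, where $D=\sum_{i\le m}k_i(x_i-y_i)$. Conditionally on $\bar z_1,\dots,\bar z_m$, the moments of $D$ are polynomials in $1/N$. Moreover, $D$ and its $\bv$-derivatives are $O(N^{-1/2})$ in every conditional $L^p$, with constants polynomial in $(\bk,\bv)$. Taylor's formula for $e^{-\ii D}$ thus expands this mode to any order in integer powers of $1/N$, in $\cS(\bR^m)$, with seminorms polynomial in $\bk$. The same is then true of $G^{(m)}(0)$. By the second step, the expansions of $G^{(2)},G^{(3)},G^{(4)},G^{(5)}$ start no earlier than $N^{-1},N^{-2},N^{-3},N^{-3}$. This proves (Init).
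\end{proof}

\begin{example}[HMF model]
For $U=-\cos x$, we have $K=\{\pm1\}$, so the main result applies to independent particles. Only the six permutations of $\pm(1,1,-2)$ contribute to \eqref{Q}. With $\bar v=(v+v')/2$,
\[
\la\phi,Q(F)\ra=-\frac\pi8\iint\phi'[v,\bar v,v']\;\lambda[v,\bar v,v']\;\frac{F(v)F(\bar v)F(v')}{|\eps_1(v)\eps_1(v')|^2}\,dv\,dv' .
\]
\end{example}

\section{The linearised Vlasov equation}
\subsection{Analysis of the forward equation}
The linearised Vlasov operator for $m$ particles is
\[
(\cL G)_{\bk}:=-\ii\sum_{j=1}^mk_jA_{k_j}G_{\bk},\qquad A_kf:=vf-U_kF'\int f,
\]
where $A_{k_j}$ acts on the variable $v_j$. Let $\kappa(\xi):=\xi\hat F(\xi)$, and let $(a\star b)(\xi):=\int_0^\xi a(\sigma)b(\xi-\sigma)\,d\sigma$ for $\xi$ of either sign.

\begin{lemma}\label{volterra}
We have $\inf_{k,\omega}|\eps_k(\omega)|>0$. There are functions $\rho_k$, with $|\rho_k(\xi)|\le C_n\la\xi\ra^{-n}$ for all $n$ and $k$, such that $y+U_k\kappa\star y=y^\circ$ is equivalent to $y=y^\circ+\rho_k\star y^\circ$ for continuous $y,y^\circ$.
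\end{lemma}
\begin{proof}
For $\im\omega\ge0$, we have $\chi(\omega)=-\int_0^\infty e^{\ii\omega\xi}\kappa(\xi)\,d\xi$. As $\kappa(0)=0$, this function and all its derivatives are $O(\la\omega\ra^{-2})$. The lower bound follows from (Pen), from $U_k\to0$ and from $\eps_k(\bar\omega)=\overline{\eps_k(\omega)}$ off the real axis. Hence $1/\eps_k-1$ is holomorphic in the upper half-plane, and it and its derivatives are $O(\la\omega\ra^{-2})$, uniformly in $k$. By the Paley--Wiener theorem, it equals $\int_0^\infty e^{\ii\omega\xi}\rho_k(\xi)\,d\xi$, where $\rho_k$ has the stated decay. Then $\rho_k+U_k\kappa+U_k\kappa\star\rho_k=0$ on $\bR_+$. Setting $\rho_k(-\xi):=-\overline{\rho_k(\xi)}$ extends this identity to $\bR_-$.
\end{proof}

\begin{lemma}\label{flow}
There are complex measures $\pi_{t,\bk,\bxi}$, with $\int\la\bm\zeta\ra^n|\pi_{t,\bk,\bxi}|(d\bm\zeta)\le C_n$ for all $n$ uniformly in $(t,\bk,\bxi)$, such that
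\[
\widehat{e^{t\cL}G}(\bk,\bxi)=\int\hat G(\bk,\bxi+t\bk+\bm\zeta)\,\pi_{t,\bk,\bxi}(d\bm\zeta)
\]
whenever $\hat G$ is continuous and polynomially bounded.
\end{lemma}
\begin{proof}
By tensorisation, it suffices to consider $\partial_tf=-\ii kA_kf$ with $k\ne0$. Set $y(kt):=\hat f(t,0)$. The integral form of the equation is
\[
\hat f(t,\xi)=\hat f(0,\xi+kt)-U_k\int_0^{kt}\kappa(\xi+kt-\sigma)y(\sigma)\,d\sigma .
\]
At $\xi=0$, Lemma \ref{volterra} gives $y=\hat f(0,\cdot)+\rho_k\star\hat f(0,\cdot)$. So the last term integrates $\hat f(0,\sigma)$ against a density bounded by $|U_k|(|\kappa|+|\kappa|*|\rho_k|)(\xi+kt-\sigma)$.
\end{proof}

We combine this lemma with Peetre's inequality $\la\xi+\zeta\ra^n\le2^{|n|}\la\xi\ra^n\la\zeta\ra^{|n|}$, $n\in\bR$. If $|\hat G|$ is bounded by a product of powers of brackets $\la\xi_j+b_j\ra$, or by a power of $\la\bxi/T\ra$ with $T\ge1$, then $e^{t\cL}G$ satisfies the same bound with $\bxi$ replaced by $\bxi+t\bk$, up to a constant.

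Next, define
\[
V_kf:=\frac{f\re\eps_k+U_kF'Hf}{|\eps_k|^2},\qquad W_kf:=f\re\eps_k-U_kF'Hf .
\]
These operators are continuous on $\cS(\bR)$, and in each variable on $\cS(\bR^m)$, uniformly in $k$.

\begin{lemma}\label{diag}
For $f\in\cS(\bR)$, we have $\cC V_kf=\cC f/\eps_k$ and $\cC W_kf=\eps_k\cC f$. In particular, $W_k=V_k^{-1}$. Moreover,
\[
V_kA_kf(u)=u\,V_kf(u),\qquad V_kF'=\lambda\Phi_k,\qquad V_kR_k=\Phi_k .
\]
\end{lemma}
\begin{proof}
The boundary values of $\cC$ give $V_kf=\jump(\cC f/\eps_k)$ and $W_kf=\jump(\eps_k\cC f)$. Hence $\cC V_kf-\cC f/\eps_k$ and $\cC W_kf-\eps_k\cC f$ are entire. They vanish at infinity, so they are zero. Letting $\omega\to\infty$ gives $\int V_kf=\int f$. Since $\cC A_kf=\omega\cC f+\eps_k\int f$, we obtain $\cC V_kA_kf=\omega\cC V_kf+\int V_kf=\cC(uV_kf)$. The formula for $V_kF'$ follows from the definition of $V_k$, and $R_k=W_k\Phi_k$ by \eqref{gamma}.
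\end{proof}

\begin{lemma}\label{stationary}
For $k\ne0$, the functions $\gamma_k=\gamma_{-k}$ are real, symmetric and bounded in $\cS(\bR^2)$. The following statements hold.
\begin{enumerate}[(i)]
\item $R_k=F+\int\gamma_k(\cdot,v')\,dv'$, and $(A_k\otimes1-1\otimes A_k)\gamma_k=U_k(F'\otimes F-F\otimes F')$.
\item $(1\otimes V_k)\gamma_k(v,u)=U_k\Phi_k(u)\,w(v,u)$, where $w(v,u):=\dfrac{F'(v)-\lambda(u)F(v)}{v-u}$.
\item $\int a^2F+\la a\otimes a,\gamma_k\ra\ge0$ for every real $a\in\cS(\bR)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The numerator in \eqref{gamma} is an antisymmetric Schwartz function, which gives the first claim. We drop the index $k$.

(i) We have $\int\gamma\,dv'=U(R\,HF'-F'HR)$. Hence $R-\int\gamma\,dv'=|\eps|^2VR=F$. Consequently,
\[
(A\otimes1-1\otimes A)\gamma=(v-v')\gamma-U\big(F'\otimes(R-F)-(R-F)\otimes F'\big)=U(F'\otimes F-F\otimes F').
\]

(ii) Let $\check\gamma:=(1\otimes V)\gamma$. By symmetry and (i), $\int\check\gamma\,dv=\Phi-VF$. Applying $1\otimes V$ to (i) gives
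\[
(v-u)\check\gamma-UF'\otimes(\Phi-VF)=U\big(F'\otimes VF-F\otimes\lambda\Phi\big),
\]
which is the claim.

(iii) The transpose of $W$ is $W^\top a=a\re\eps+UH(aF')$. By (ii),
\[
V\Big(aF+\int a(v)\gamma(v,\cdot)\,dv\Big)=\Phi\big(a\re\eps+U\lambda H(aF)\big)+U\Phi\big(H(aF')-\lambda H(aF)\big)=\Phi\,W^\top a .
\]
The quantity in (iii) therefore equals $\int\Phi\,(W^\top a)^2$.
\end{proof}

\subsection{Analysis of the backward equation}
Let $\cW_m$ be the space of functions $a(\bv)=\int e^{-\ii\bxi\cdot\bv}\mathfrak a(d\bxi)$ on $\bR^m$, where $\mathfrak a$ is a complex measure with finite moments of all orders. The pairing $\la a,f\ra=\int\hat f\,d\mathfrak a$ makes sense whenever $\hat f$ is continuous and polynomially bounded. The first divided difference $a[u,u']:=(a(u)-a(u'))/(u-u')$ maps $\cW_1$ into $\cW_2$, because
\[
e_\xi[u,u']=-\ii\int_0^\xi e_\sigma(u)e_{\xi-\sigma}(u')\,d\sigma .
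\]
We also have $W_k^\top a(u)=a(u)+U_k\int a[v,u]F'(v)\,dv$. Thus
\[
W_k^\top1=1,\qquad W_k^\top e_\xi=e_\xi+U_k\int_0^\xi\kappa(\sigma)e_{\xi-\sigma}\,d\sigma .
\]
By Lemma \ref{volterra}, $W_k^\top$ is invertible in each variable on $\cW_m$. It and its inverse increase each moment of $|\mathfrak a|$ by a factor bounded uniformly in $k$, where moments are taken with the weights $\la\bxi\ra^n$. For $\psi\in\cW_1$, we can therefore define $q_k\in\cW_2$ by
\begin{equation}\label{qk}
(W_k^\top\otimes W_k^\top)q_k(u,u'):=\tfrac12U_k\,(W_k^\top\psi)[u,u'].
\end{equation}
The kernel $q_k=q_{-k}$ is symmetric, and its moments are $O(|U_k|)$. For a translation invariant two-particle distribution $G$, we set
\[
J(G):=\sum_k\tfrac12\ii kU_k\la\psi\otimes1-1\otimes\psi,G_k\ra,\qquad\fq(G):=\sum_k\la q_k,G_k\ra .
\]
Both functionals involve only the modes $k\in K$. The functional $J$ vanishes on even distributions and $\fq$ vanishes on odd ones. Unless stated otherwise, $\psi=\phi'$.

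\begin{lemma}[Two-body corrector]\label{corrector}
If $\hat G$ is continuous and polynomially bounded, then
\[
\fq(G)-\fq(e^{t\cL}G)=\int_0^tJ(e^{\tau\cL}G)\,d\tau .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{flow} and dominated convergence, we may assume that $G$ has a single mode $G_k\in\cS(\bR^2)$. Let $\check G:=(V_k\otimes V_k)G_k$. By Lemma \ref{diag},
\[
\fq(e^{t\cL}G)=\tfrac12U_k\iint(W_k^\top\psi)[u,u']\,e^{-\ii kt(u-u')}\check G(u,u')\,du\,du' .
\]
Differentiating in $t$ cancels the denominator of the divided difference. Since $W_k^\top1=1$, the derivative is $-J(e^{t\cL}G)$.
\end{proof}

\section{Higher order correlations}
In this section we assume (Init). We fix $0<r<1/8$ and $0<\alpha\le1$ with $4r+\alpha/6<1/2$, and we take
\[
1\le T\le N^r,\qquad\nu:=N^{-1/2+\alpha/6},\qquad\text{so that }T^4\nu\to0 .
\]
Constants do not depend on $T$. We write $G=\cO(a)$ if, for some $n$, $|\hat G(t,\bk,\bxi)|\lesssim a\la\bxi/T\ra^n$ for all $0\le t\le T$.

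\subsection{A priori estimates}
\begin{lemma}\label{apriori}
We have $G^{(1)}-F=\cO(\nu)$, and $G^{(m)}=\cO(\nu^m)$ for every $m\ge2$.
\end{lemma}
\begin{proof}
We may assume that $N$ is large. Let $\Omega$ be the event that
\[
|\hat\mu(0,k,\xi)-\hat F(k,\xi)|\le2\nu\la k\ra^2\la\xi/T\ra\qquad\text{for all }(k,\xi).
\]
This inequality is automatic if $|k|\ge N$ or $|\xi|\ge N$. The function $\hat\mu(0,k,\cdot)$ is Lipschitz with constant $\frac1N\sum_i|v_i|$, whose moments are bounded. We apply \eqref{conc} and Markov's inequality on a grid of mesh $N^{-2}$, and find that $\mathbb P(\Omega^c)\le C_nN^{-n}$ for all $n$.

We now work on $\Omega$. Let
\[
E_t(x):=-\sum_l\ii lU_l\,\hat\mu(t,l,0)e^{\ii lx},\qquad M(t):=\sup_{\tau\le t}\sum_l\la l\ra^4|U_l|\,|\hat\mu(\tau,l,0)| .
\]
Then $E_t$ is the force and $\|E_t\|_{C^1}\le CM(t)$. A particle starting from $(x,v)$ satisfies
\[
kx(t)+\xi v(t)=kx+(\xi+kt)v+\int_0^t(\xi+k(t-\tau))E_\tau(x(\tau))\,d\tau ,
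\]
and $|x(\tau)-x-\tau v|\le CT^2M(\tau)$. Let $\vartheta$ be the last integral with $x(\tau)$ replaced by $x+\tau v$. Writing $M=M(t)$, we get
\[
e^{-\ii(kx(t)+\xi v(t))}=e^{-\ii(kx+(\xi+kt)v)}(1-\ii\vartheta)+O\big(T^4M^2\la k\ra^2\la\xi/T\ra^2\big).
\]
The average of the main term over the particles is
\[
\hat\mu(0,k,\xi+kt)-\sum_llU_l\int_0^t(\xi+k(t-\tau))\,\hat\mu(\tau,l,0)\,\hat\mu(0,k-l,\xi+kt-l\tau)\,d\tau .
\]
We replace the initial measure by $F$, using the definition of $\Omega$. This gives
\begin{equation}\label{volt nonlinear}
\Big|\hat\mu(t,k,\xi)-\hat F(k,\xi)+kU_k\int_0^t\kappa(\xi+k(t-\tau))\hat\mu(\tau,k,0)\,d\tau\Big|\le C(\nu+T^2\nu M+T^4M^2)\la k\ra^4\la\xi/T\ra^2 .
\end{equation}
Take $\xi=0$, apply Lemma \ref{volterra} and sum over $k\ne0$. We obtain $M\le C(\nu+T^2\nu M+T^4M^2)$. Since $M$ is continuous, $M(0)\le C\nu$ and $T^4\nu\to0$, it follows that $M(T)\le C\nu$. Inserting this in \eqref{volt nonlinear} and using $\kappa\in L^1$ gives $|\hat\mu-\hat F|\le C\nu\la k\ra^4\la\xi/T\ra^2$ on $\Omega$. Since $|\hat\mu|\le1$, the same bound holds in every $L^p(\mathbb P)$.

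Hence $G^{(1)}-F=\cO(\nu)$, and the cumulants of $\hat\mu$ of order $m\ge2$ are $\cO(\nu^m)$. As $N^{-1}\le\nu^2$, the lemma follows from \eqref{cum} by induction on $m$.
\end{proof}

\subsection{Expansion of the hierarchy}
Let $\theta_{ij}:=U'(x_i-x_j)\partial_{v_i}$. Equation \eqref{newton} and $U'(0)=0$ imply that
\[
\partial_t\cZ=\int v\,\partial_xa(z)\frac{\delta\cZ}{\delta a(z)}\,dz-\iint U'(x-x')\,\partial_va(z)\Big(1+\frac{a(z')}N\Big)\frac{\delta^2\cZ}{\delta a(z)\delta a(z')}\,dz\,dz' .
\]
We divide by $\cZ$ and compare coefficients. This gives the BBGKY hierarchy in cluster form, $\partial_tG^{(m)}=\cL G^{(m)}+\Sigma^{(m)}$, where
\begin{equation}\label{hierarchy}
\begin{split}
\Sigma^{(m)}:={}&\frac1N\sum_{i\ne j}\theta_{ij}\Big(G(I)+\sum_{i\in I'\subset I\setminus\{j\}}G(I')\,G(I\setminus I')\Big)\\
&+\sum_i\int\theta_{i*}\Big(G(I\cup\{*\})+\sum_{i\in I'\subsetneq I}\mathring G(I')\,G\big((I\setminus I')\cup\{*\}\big)\Big)\,dz_* .
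\end{split}
\end{equation}
Here $I=\{1,\dots,m\}$, the inner sums are over $I'$, and $G(I'):=G^{(|I'|)}((z_i)_{i\in I'})$. The symbol $\mathring G$ stands for $G$, except that $\mathring G^{(1)}:=G^{(1)}-F$. The term $I'=I$ is absent from the second line because $G^{(1)}$ is homogeneous. For $m=1$, the hierarchy reads
\begin{equation}\label{flux}
\frac d{dt}\la\phi,F_N(t)\ra=J(G^{(2)}(t)).
\end{equation}

Set $\Theta:=\theta_{12}+\theta_{21}$ and $\cB G:=\int(\theta_{13}+\theta_{23})G\,dz_3$. We define the coefficients of the expansion by
\begin{align*}
\partial_tg&=\cL g+\Theta(F\otimes F),&g(0)&=g^\circ,\\
\partial_tf&=\textstyle\int\theta_{12}\,g\,dz_2,&f(0)&=0,\\
\partial_th&=\cL h+Y[g],&h(0)&=N^2G^{(3)}(0),\\
\partial_t\tilde g&=\cL\tilde g+S,&\tilde g(0)&=N^2G^{(2)}(0)-Ng^\circ .
\end{align*}
The sources are
\begin{align*}
Y[g]&:=\sum_{(i,j,l)}\Big((\theta_{ij}+\theta_{ji})F(v_j)g(z_i,z_l)+\int\theta_{i*}\,g(z_i,z_l)g(z_j,z_*)\,dz_*\Big),\\
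S&:=\Theta(g+f\otimes F+F\otimes f)+\int\big(\theta_{1*}f(v_1)g(z_2,z_*)+\theta_{2*}f(v_2)g(z_1,z_*)\big)\,dz_*+\cB h .
\end{align*}
Here and below, $(i,j,l)$ runs over the six permutations of $(1,2,3)$. In Fourier modes,
\begin{equation}\label{Ymodes}
Y[g]_{\bk}=\ii\sum_{(i,j,l)}k_jU_{k_j}\Big(F'(v_j)-\Big(F(v_j)+\int g_{k_j}(v_j,v_*)\,dv_*\Big)\partial_{v_i}\Big)g_{-k_l}(v_i,v_l).
\end{equation}
Put $\gamma_0:=g_0^\circ$ and $\gamma:=\sum_k\gamma_ke^{\ii k(x_1-x_2)}$. This distribution is even and regular. By Lemma \ref{stationary}(i), $\cL\gamma+\Theta(F\otimes F)=0$. Therefore,
\begin{equation}\label{eta}
g(t)=\gamma+\eta(t),\qquad\eta(t):=e^{t\cL}(g^\circ-\gamma),\qquad|\hat\eta_k(t,\xi,\xi')|\lesssim\la\xi+kt\ra^{-n}\la\xi'-kt\ra^{-n}
\end{equation}
for every $n$, and the mode $\eta_0$ vanishes. In particular, $g=\cO(1)$.

\begin{proposition}\label{expansion}
We have
\[
\Sigma^{(2)}=\frac{\Theta(F\otimes F)}N+\frac S{N^2}+\cO(T^7\nu^6),\qquad G^{(2)}=\frac gN+\frac{\tilde g}{N^2}+\cO(T^8\nu^6).
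\]
\end{proposition}
\begin{proof}
The bounds $\cO(\cdot)$ multiply under tensor products. Each operator $\theta_{ij}$ or $\int\theta_{i*}\,dz_*$ costs a factor $T$, and $e^{t\cL}$ costs nothing for $t\le T$, by Lemma \ref{flow}. Duhamel's formula thus gives the following rule. If all the terms to which the operators $\theta$ are applied in a source are $\cO(a)$, and the initial datum is $\cO(T^2a)$, then the solution is $\cO(T^2a)$. In each application below, the initial datum is controlled by (Init).

First, $f=\cO(T^2)$ and $\mathring G^{(1)}=\cO(T^2\nu^2)$. For $m\ge3$, every term in \eqref{hierarchy} is $\cO(\nu^{m+1})$ by Lemma \ref{apriori}. Hence $G^{(3)}=\cO(T^2\nu^4)$ and $G^{(5)}=\cO(T^2\nu^6)$. For $m=4$, the terms are
\[
N^{-1}G^{(4)},\quad N^{-1}G^{(1)}G^{(3)},\quad N^{-1}G^{(2)}G^{(2)},\quad G^{(5)},\quad\mathring G^{(1)}G^{(4)},\quad G^{(2)}G^{(3)} .
\]
They are $\cO(T^2\nu^6)$, so $G^{(4)}=\cO(T^4\nu^6)$.

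Next, let $\Delta_1:=\mathring G^{(1)}-f/N$, $\Delta_2:=G^{(2)}-g/N$ and $\Delta_3:=G^{(3)}-h/N^2$. The terms in the equation for $\Delta_2$ are
\[
N^{-1}G^{(2)},\quad N^{-1}(G^{(1)}G^{(1)}-FF),\quad G^{(3)},\quad\mathring G^{(1)}G^{(2)} .
\]
They are $\cO(T^2\nu^4)$, so $\Delta_2=\cO(T^4\nu^4)$, and then $\Delta_1=\cO(T^6\nu^4)$. The terms in the equation for $\Delta_3$ are
\[
N^{-1}G^{(3)},\quad N^{-1}(G^{(1)}G^{(2)}-Fg/N),\quad G^{(4)},\quad\mathring G^{(1)}G^{(3)},\quad G^{(2)}G^{(2)}-gg/N^2 .
\]
They are $\cO(T^4\nu^6)$, so $\Delta_3=\cO(T^6\nu^6)$. Finally, the terms in $\Sigma^{(2)}-N^{-1}\Theta(F\otimes F)-N^{-2}S$ are
\[
N^{-1}\Delta_2,\quad N^{-1}\Delta_1F,\quad N^{-1}\mathring G^{(1)}\mathring G^{(1)},\quad\Delta_3,\quad\Delta_1G^{(2)},\quad N^{-1}f\Delta_2 .
\]
They are $\cO(T^6\nu^6)$, which proves both claims.
\end{proof}

\subsection{Long time behaviour of the coefficients}
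Let $Y:=Y[\gamma]$, which is odd and regular, and define
\begin{equation}\label{Lambda}
\Lambda:=\int_0^\infty\fq\big(\cB e^{\tau\cL}Y\big)\,d\tau .
\end{equation}

\begin{proposition}\label{longtime}
The integral \eqref{Lambda} converges, and $|J(g(t))|+|\fq(S(t))-\Lambda|\lesssim\la t\ra^{-n}$ for all $n$ and $t\ge0$. If \textup{(Prep)} holds, then also $|J(\tilde g(t))-\Lambda|\lesssim\la t\ra^{-n}$.
\end{proposition}
\begin{proof}
We use two consequences of Lemma \ref{flow}, valid for regular $G$.
\begin{enumerate}[(a)]
\item For three particles, $\cB e^{t\cL}G$ is damped. Indeed, $\cB$ involves only $\xi_3=0$ and $k_3\ne0$. The resulting factor $\la k_3t\ra^{-n}$ absorbs the powers of $t$ lost by applying Peetre's inequality in $\xi_1$ and $\xi_2$.
\item For two particles, $J(e^{t\cL}G)$ and $\fq(e^{t\cL}G)$ decay faster than any power of $t$. Indeed, they integrate $\la\xi_1+kt\ra^{-n}$, with $k\ne0$, against measures with finite moments.
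\end{enumerate}
Each of these estimates uses finitely many bounds on $G$. So they remain true with $e^{t\cL}G$ replaced by $\int_0^te^{(t-\tau)\cL}G(\tau)\,d\tau$, if $G(\tau)$ is damped. Since $\gamma$ is even, $J(g(t))=J(\eta(t))$, and (b) gives the claim on $J(g)$.

\emph{First step: decomposition of $S$.} By \eqref{eta}, $\int\eta_k(t,\cdot,v_*)\,dv_*$ is damped. Since $\gamma$ is even, $\int\theta_{12}\gamma\,dz_2=0$. Hence $\partial_tf$ is damped, and $f(t)-f_\infty$ is damped for some regular $f_\infty$. By \eqref{Ymodes} and Lemma \ref{stationary}(i), $Y[g]-Y-Y^1-Y^2-Y^3$ is damped, where
\[
Y^l_{\bk}(t):=\ii\sum_{\{i,j\}=\{1,2,3\}\setminus\{l\}}k_jU_{k_j}\big(F'(v_j)-R_{k_j}(v_j)\partial_{v_i}\big)\eta_{-k_l}(t,v_i,v_l)
\]
and the sum is over the two orderings of $i,j$, terms with $k_j=0$ being zero. The Fourier transform of each summand is $\lesssim\la t\ra\la\xi_j\ra^{-n}\la\xi_i-k_lt\ra^{-n}\la\xi_l+k_lt\ra^{-n}$. Let $X^l(t):=\int_0^te^{(t-\tau)\cL}Y^l(\tau)\,d\tau$. Lemma \ref{flow} and Peetre's inequality give, for all $n,n'$,
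\begin{equation}\label{Xbound}
|\hat X^l(t,\bk,\bxi)|\lesssim\la t\ra^{2+2n'}\la\xi_l+k_lt\ra^{-n}\prod_{i\ne l}\la\xi_i\ra^{-n'} .
\end{equation}
Moreover, $X^l_{\bk}=0$ whenever $\eta_{-k_l}=0$, and in particular when $k_l=0$. Setting $\xi_3=0$ in \eqref{Xbound} shows that $\cB X^3$ is damped. By Duhamel's formula for $h$ and by (a),
\begin{equation}\label{Sdecomp}
S(t)=S_\infty+\Theta\eta(t)+\cB X^1(t)+\cB X^2(t)+(\text{damped}),
\end{equation}
where $S_\infty$ is obtained from $S$ on replacing $g$ by $\gamma$, $f$ by $f_\infty$ and $\cB h$ by $\int_0^\infty\cB e^{\tau\cL}Y\,d\tau$. By (a), this integral converges and $S_\infty$ is regular. The other terms of $S_\infty$ are odd, so $\fq(S_\infty)=\Lambda$.

\emph{Second step: the limit of $\fq(S)$.} By \eqref{eta} and \eqref{Xbound}, each contribution to $\Theta\eta$, $\cB X^1$ or $\cB X^2$ carries a factor $\la\xi_l+kt\ra^{-n}$, with $l\in\{1,2\}$, $k\ne0$ and $n$ arbitrary. The remaining factors grow at most like a fixed power of $t$. As in (b), their images under $\fq$ decay faster than any power. This proves the claim on $\fq(S)$.

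\emph{Third step: the limit of $J(\tilde g)$.} We insert \eqref{Sdecomp} in
\[
J(\tilde g(t))=J(e^{t\cL}\tilde g(0))+\int_0^tJ\big(e^{(t-\tau)\cL}S(\tau)\big)\,d\tau .
\]
The initial datum and the damped term are handled by (b). By Lemma \ref{corrector} and (b), $S_\infty$ contributes $\fq(S_\infty)-\fq(e^{t\cL}S_\infty)=\Lambda+O(\la t\ra^{-n})$.

Write $\cB=\cB_1+\cB_2$, where $\cB_iG:=\int\theta_{i3}G\,dz_3$. The operator $\cB_1$ does not change the wave number $k_2$. Hence, by \eqref{Xbound} with $n'=1$, the Fourier transform of $e^{(t-\tau)\cL}\cB_1X^2(\tau)$ is $\lesssim\la\tau\ra^4\la\xi_2+k_2t\ra^{-n}$. Its contribution therefore decays faster than any power of $t$. The same holds for $\cB_2X^1$.

There remain the echo terms $\Theta\eta$, $\cB_1X^1$ and $\cB_2X^2$. The mode $k$ of each of them involves only the modes $\eta_{\pm k+k'}$ with $k'\in K$. Now $J$ involves only $k\in K$, and $e^{t\cL}$ acts mode by mode. Since $K=-K$, and $\eta$ vanishes on $K+K$ by (Prep), these terms contribute nothing.
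\end{proof}

\section{Identification of the collision operator}
\subsection{Connection between the forward and backward kernels}
For a symmetric, translation invariant three-particle distribution $G$, an integration by parts gives
\[
\fq(\cB G)=-2\ii\sum_{\bk}k_3U_{k_3}\la\partial_1q_{k_2}\otimes1,G_{\bk}\ra=\sum_{\bk}\la c_{\bk},G_{\bk}\ra,\qquad
c_{\bk}(\bv):=-\frac\ii3\sum_{(i,j,l)}k_jU_{k_j}(\partial_1q_{k_l})(v_i,v_l).
\]
Here $\partial_1$ is the derivative in the first argument, and the sums are over $k_1+k_2+k_3=0$. We pass to the diagonal variables by setting
\[
\check c_{\bk}:=(W_{k_1}^\top\otimes W_{k_2}^\top\otimes W_{k_3}^\top)c_{\bk}\in\cW_3,\qquad\check Y_{\bk}:=(V_{k_1}\otimes V_{k_2}\otimes V_{k_3})Y_{\bk}\in\cS(\bR^3).
\]
By Lemma \ref{diag},
\[
\fq(\cB e^{\tau\cL}Y)=\sum_{\bk\ne0}\int e^{-\ii\tau\bk\cdot\bu}\,\check c_{\bk}(\bu)\check Y_{\bk}(\bu)\,d\bu .
\]
Each term of $c_{\bk}$ contains the factor $U_{k_j}U_{k_l}$, so the Schwartz seminorms of $\check c_{\bk}\check Y_{\bk}$ decay rapidly in $\bk$. Both factors change sign under $\bk\to-\bk$, so the sum is even in $\tau$. Fourier inversion then yields
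\begin{equation}\label{golden}
\Lambda=\pi\sum_{\bk\ne0}\int\delta(\bk\cdot\bu)\,\check c_{\bk}(\bu)\check Y_{\bk}(\bu)\,d\bu .
\end{equation}
In the next two lemmas, we fix $\bk$ and $\bu$ with $k_1+k_2+k_3=0$ and $\bk\cdot\bu=0$. We abbreviate $\mathsf U_i:=U_{k_i}$.

\begin{lemma}\label{res backward}
For every $\psi\in\cW_1$, we have $\check c_{\bk}(\bu)=\frac\ii6\,\Gamma_{\bk}\,\psi[\bu]$.
\end{lemma}
\begin{proof}
First take $\psi=a_\omega$, where $a_\omega(v):=(v-\omega)^{-1}$ and $\omega\notin\bR$. Lemma \ref{diag} gives $W_k^\top a_\omega=\eps_k(\omega)a_\omega$. Since $a_\omega[u,u']=-a_\omega(u)a_\omega(u')$ and $\partial_va_\omega=-\partial_\omega a_\omega$, definition \eqref{qk} gives
\[
q_k=-\frac{U_k}{2\eps_k(\omega)}\,a_\omega\otimes a_\omega,\qquad\partial_1q_k=\frac{U_k}{2\eps_k(\omega)}\,\partial_\omega a_\omega\otimes a_\omega .
\]
Write $a_i:=a_\omega(u_i)$, and let $j,l$ be the two indices other than $i$. Then
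\[
\check c_{\bk}(\bu)=-\frac\ii6\sum_{i=1}^3\mathsf U_j\mathsf U_l\,(k_ja_l+k_la_j)\,\partial_\omega\big(\eps_{k_i}(\omega)a_i\big).
\]
The two constraints say that $\sum_ik_i(u_i-\omega)=0$. Hence $k_ja_l+k_la_j=-k_i(u_i-\omega)a_ja_l$. Using $\partial_\omega a_i=a_i^2$ and $\eps_{k_i}=1-\mathsf U_i\chi$, we obtain
\[
\check c_{\bk}(\bu)=\frac\ii6\,a_1a_2a_3\Big(\Gamma_{\bk}-\mathsf U_1\mathsf U_2\mathsf U_3\sum_{i=1}^3k_i\big(\chi(\omega)+(u_i-\omega)\chi'(\omega)\big)\Big).
\]
The last sum vanishes by the same constraints, and $a_1a_2a_3=a_\omega[\bu]$. This proves the lemma for $a_\omega$.

For $\psi=\int e_\xi\,\mathfrak a(d\xi)$, the difference of the two sides is $\int d_\xi\,\mathfrak a(d\xi)$, where $d_\xi$ is the difference for $\psi=e_\xi$. The function $\xi\mapsto d_\xi$ is continuous and polynomially bounded. For $\pm\im\omega>0$, we have $a_\omega=\ii\int_0^{\pm\infty}e^{\ii\omega\xi}e_\xi\,d\xi$. So the Laplace transform of $d_\xi$ vanishes on each half-line, and $d_\xi=0$.
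\end{proof}

\begin{lemma}\label{res forward}
If $k_1k_2k_3\ne0$, then $\check Y_{\bk}(\bu)=\ii\,\Gamma_{\bk}\,\lambda[\bu]\prod_{i=1}^3\Phi_{k_i}(u_i)$.
\end{lemma}
\begin{proof}
By continuity, we may assume that $u_1,u_2,u_3$ are distinct. For every permutation $(i,j,l)$, the constraints give
\begin{equation}\label{resonance}
\frac{k_j}{u_i-u_l}+\frac{k_l}{u_i-u_j}=0 .
\end{equation}
Write $\lambda_i:=\lambda(u_i)$, $\varphi_i:=\Phi_{k_i}(u_i)$ and $p_i:=\int w(v,u_i)\,dv=HF'(u_i)-\lambda_iHF(u_i)$. In each term of \eqref{Ymodes}, we apply $V_{k_j}$ and $V_{k_l}$, using Lemmas \ref{diag} and \ref{stationary}. This gives
\[
\check Y_{\bk}(\bu)=\ii\sum_{i=1}^3\mathsf U_j\mathsf U_l\,\varphi_j\varphi_l\,(V_{k_i}Z_i)(u_i),\qquad
Z_i(v):=\sum_{(j,l)}k_j(\lambda_j-\partial_v)w(v,u_l),
\]
where $(j,l)$ runs over the two orderings of the indices other than $i$.

We compute $V_{k_i}Z_i$ as $\jump(\cC Z_i/\eps_{k_i})$. Let $\chi_0:=\cC F$, so that $\chi_0'=\chi$. The Cauchy transform of $w(\cdot,u_l)$ is $(\chi-\lambda_l\chi_0-p_l)/(\omega-u_l)$, and $\cC\partial_v=\partial_\omega\cC$. Therefore,
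\[
\cC Z_i(\omega)=\sum_{(j,l)}k_j\bigg(\frac{(\lambda_j+\lambda_l)\chi-\lambda_j\lambda_l\chi_0-\chi'}{\omega-u_l}-\frac{\lambda_jp_l}{\omega-u_l}+\frac{\chi-\lambda_l\chi_0-p_l}{(\omega-u_l)^2}\bigg).
\]
The first numerator is symmetric in $(j,l)$. By \eqref{resonance}, its contribution vanishes at $\omega=u_i\pm\ii0$. At the point $u_i$, we have
\[
\jump\frac{\chi}{\eps_{k_i}}=V_{k_i}F'=\lambda_i\varphi_i,\qquad\jump\frac1{\eps_{k_i}}=\mathsf U_i\lambda_i\varphi_i,\qquad\jump\frac{\chi_0}{\eps_{k_i}}=V_{k_i}F=(1-\mathsf U_ip_i)\varphi_i .
\]
The second identity follows from the first and from $1=\eps_{k_i}+\mathsf U_i\chi$. Consequently,
\[
\frac{\check Y_{\bk}(\bu)}{\ii\varphi_1\varphi_2\varphi_3}
=\sum_{(i,j,l)}\frac{k_j\mathsf U_j\mathsf U_l(\lambda_i-\lambda_l)}{(u_i-u_l)^2}
+\mathsf U_1\mathsf U_2\mathsf U_3\bigg(\sum_{(i,j,l)}\frac{k_j(\lambda_lp_i-\lambda_ip_l)}{(u_i-u_l)^2}-\sum_{(i,j,l)}\frac{k_j\lambda_i\lambda_jp_l}{u_i-u_l}\bigg).
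\]
The second sum vanishes on exchanging $i$ and $l$. The third vanishes on exchanging $i$ and $j$, by \eqref{resonance}. In the first sum, we collect the coefficient of $\lambda_i$ and use \eqref{resonance} once more:
\[
\sum_{(i,j,l)}\lambda_i\frac{k_j\mathsf U_j(\mathsf U_l-\mathsf U_i)}{(u_i-u_l)^2}
=\sum_{(i,j,l)}\lambda_i\frac{k_l\mathsf U_j(\mathsf U_i-\mathsf U_l)}{(u_i-u_j)(u_i-u_l)}=\Gamma_{\bk}\,\lambda[\bu].
\]
The last equality holds because $k_l\mathsf U_j(\mathsf U_i-\mathsf U_l)+k_j\mathsf U_l(\mathsf U_i-\mathsf U_j)=\Gamma_{\bk}$.
\end{proof}

\subsection{Analysis of the collision operator and proof of the main result}
The series \eqref{Q} converges absolutely for every smooth $\phi$ with polynomially bounded derivatives. Indeed, $\Gamma_{\bk}$ decays rapidly, $F$ is a Schwartz function and $|\eps_k|$ is bounded below. The next proposition follows the argument given in \cite{FCP} for the operator without collective effects.

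\begin{proposition}\label{Htheorem}
We have $\la\phi,Q(F)\ra=0$ for $\phi=1,v,v^2$, and $\la\log F,Q(F)\ra\le0$. If $U\ne0$, then each of the conditions $\la\log F,Q(F)\ra=0$ and $Q(F)=0$ holds if and only if $F$ is a Maxwellian.
\end{proposition}
\begin{proof}
The divided difference $a[\bu]$ vanishes for affine $a$. This gives the conservation laws, and shows that $Q(F)=0$ for a Maxwellian. For $\phi=\log F$, the integrand in \eqref{Q} is non-negative. If $Q(F)=0$, then $\la\log F,Q(F)\ra=0$, by truncating $\log F$ and using dominated convergence.

Suppose that $\la\log F,Q(F)\ra=0$. Let $k$ be the largest index at which $|U_k|$ is maximal. Then $\Gamma_{(k,k,-2k)}=2kU_k(U_{2k}-U_k)\ne0$. Hence $\lambda(u)+\lambda(u')=2\lambda(\frac{u+u'}2)$ for all $u,u'$. So $\lambda$ is affine and $F$ is a Maxwellian.
\end{proof}

The statement in the introduction follows from Proposition \ref{Htheorem} and the next theorem, with $t=N^r$, $n>1/r$ and $\alpha<1-8r$.

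\begin{theorem}\label{main}
Assume \textup{(Reg)}, \textup{(Pen)} and \textup{(Init)}. Let $\phi'\in\cS(\bR)$, $0<r<1/8$, $\alpha>0$ and $n\in\bN$. There is a constant $C$ such that the following statements hold for all $N$ and $0\le t\le N^r$.
\begin{enumerate}[(i)]
\item If \textup{(Prep)} holds, then
\[
\Big|N^2\frac d{dt}\la\phi,F_N(t)\ra-\la\phi,Q(F)\ra\Big|\le C\Big(\frac N{\la t\ra^{n}}+\frac{\la t\ra^8}{N^{1-\alpha}}\Big).
\]
\item With or without \textup{(Prep)}, the same estimate holds with $\la\phi,F_N(t)\ra$ replaced by $\la\phi,F_N(t)\ra+\fq(G^{(2)}(t))$. The correction satisfies $|\fq(G^{(2)}(t))|\le C/N$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $k_1+k_2+k_3=0$ and $k_1k_2k_3=0$, then $\Gamma_{\bk}=0$. By Lemma \ref{res backward}, such triples do not contribute to \eqref{golden}. For the other triples, we insert Lemmas \ref{res backward} and \ref{res forward}. This gives
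\[
\Lambda=\la\phi,Q(F)\ra .
\]
We may assume that $\alpha$ is as small as required in Section 3, and we take $T=\max(1,t)$.

(i) By \eqref{flux} and Proposition \ref{expansion},
\[
N^2\frac d{dt}\la\phi,F_N(t)\ra=NJ(g(t))+J(\tilde g(t))+O(N^2T^8\nu^6).
\]
Since $N^2\nu^6=N^{-1+\alpha}$, the estimate follows from Proposition \ref{longtime}.

(ii) By Lemma \ref{corrector} and Duhamel's formula, $\frac d{dt}\fq(G^{(2)})=-J(G^{(2)})+\fq(\Sigma^{(2)})$. The distribution $\Theta(F\otimes F)$ is odd, so $\fq$ vanishes on it. By \eqref{flux} and Proposition \ref{expansion},
\[
N^2\frac d{dt}\big(\la\phi,F_N(t)\ra+\fq(G^{(2)}(t))\big)=\fq(S(t))+O(N^2T^7\nu^6),
\]
and Proposition \ref{longtime} applies again. Finally, the proof of Proposition \ref{expansion} gives $G^{(2)}=g/N+\cO(T^4\nu^4)=\cO(1/N)$, which bounds the correction.
\end{proof}

\end{document}
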